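# A short proof that the spin-S Ising measure is canonical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madrid, Simon and Wells proved that the spin-$S$ measure is canonical for Wells domination when $S\ne1$. The content of their theorem is that all odd power sums of the numbers $3j^2-S(S+1)$ are nonnegative. We give a half-page proof that treats integer and half-integer spins together. It uses only the formula for a sum of consecutive squares and one elementary integral. The same argument gives a sharp form of their inequalities for convex sequences and answers one of their questions.

## 1. Introduction

Let $S\in\{\frac12,1,\frac32,\dots\}$, and let $j$ run over the $2S+1$ values $-S,-S+1,\dots,S$. The main new result of Madrid, Simon and Wells [MSW] is the following theorem and its corollary (Theorem 6.2 and Corollaries 6.3–6.4, in their section "Spin S").

**Theorem 1.** *If $S\neq1$, then for every odd positive integer $p$,*
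$$\sum_{j=-S}^{S}\bigl(3j^2-S(S+1)\bigr)^{p}\ \ge\ 0 .$$

For even, compactly supported probability measures $\mu,\nu$ on $\mathbb R$, write $\nu\triangleleft\mu$ (*Wells domination*) if
$$W_{r,s}:=\iint (x+y)^r(x-y)^s\,d\mu(x)\,d\nu(y)\ge0\qquad\text{for all integers } r,s\ge0 .$$
Let $b_T=\frac12(\delta_T+\delta_{-T})$. The measure $\mu$ is *canonical* if $b_T\triangleleft\mu$ for $T^2=\int x^2d\mu$. Taking $r=s=1$ shows that no larger $T$ is possible.

Let $\tilde\mu_S$ be the uniform measure on the points $j/S$. For a fixed translation-invariant ferromagnetic pair interaction, let $T_c(S)$ be the transition temperature with a priori measure $\tilde\mu_S$. As in [MSW], this is the threshold above which the infinite-volume two-point function with free boundary conditions tends to zero.

**Corollary 2.** *For $S\ne1$, we have $b_T\triangleleft\tilde\mu_S$ if and only if $T^2\le\frac{S+1}{3S}=\int x^2d\tilde\mu_S$. Thus $\tilde\mu_S$ is canonical, and*
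$$T_c(S)\ge\Bigl(\frac13+\frac1{3S}\Bigr)T_c(\tfrac12).$$
*For $S=1$, we have $b_T\triangleleft\tilde\mu_1$ if and only if $T^2\le\frac12$, and $T_c(1)\ge\frac12T_c(\frac12)$.*

### Previous work

The comparison method is due to Wells [W], building on Ginibre [Gi]. Corollary 2 improves Griffiths' bound $T_c(S)\ge\frac14T_c(\frac12)$ [Gr].

Theorem 1 was conjectured by Simon and first proved by Madrid, using Karamata's inequality; see [S] for the history. The simplest proof I know of is the streamlined one in [MSW, Appendix A], which is also the one described in [S]. It uses Karamata's inequality, a single-crossing criterion for majorization, and two preliminary results on convex functions. It then proves separate theorems for half-integer and integer spins. For integer spins the single-crossing criterion can fail, so the proof also needs an auxiliary rearranged vector and two side conditions.

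### What is new

Section 2 is a complete proof of Theorem 1 that uses none of these auxiliary results. We clip the terms to $[-t,t]$ and let those clipped from below pay for equally many of the largest terms. The remaining terms can be summed exactly. Their sum factors, and the factorization shows both its sign and why $S=1$ is the only exception.

The reduction to piecewise linear test functions is classical. It underlies the Hardy–Littlewood–Pólya–Karamata inequality [HLP, K], and was recently used for a related inequality on odd functions by Leng [L]. We therefore keep Madrid's idea of comparing the positive and negative terms by convexity, but a single identity, (4) below, replaces the whole verification of majorization.

The proof of Theorem 1 does not depend on the later sections. Section 3 derives Corollary 2 from first principles. It also gives a short proof of the other new result of [MSW], on $D$-vector spins. Section 4 treats general convex sequences. There we recover [MSW, Theorem A.1], replace the hypotheses of [MSW, Theorem A.2] by necessary and sufficient ones, and answer [MSW, Question 2].

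## 2. Proof of Theorem 1

Put $n=2S+1$ and $x_j=3j^2-S(S+1)$. On a block $B$ of $\ell$ consecutive indices with midpoint $h$, the average of $j^2$ is $h^2+(\ell^2-1)/12$. Since $S(S+1)=(n^2-1)/4$,
$$\sum_{j\in B}x_j=\frac{\ell}{4}\,\bigl(12h^2+\ell^2-n^2\bigr).\tag{1}$$
In particular $\sum_jx_j=0$, which is the case $p=1$.

For $t>0$, let $c_t(x)=\max(-t,\min(x,t))$. For odd $p\ge3$,
$$x^p=p(p-1)\int_0^\infty\bigl(x-c_t(x)\bigr)\,t^{p-2}\,dt,\tag{2}$$
because both sides are odd in $x$, and for $x\ge0$ the integral is $\int_0^x(x-t)t^{p-2}dt$. So it suffices to show that
$$\sum_j c_t(x_j)\le0\qquad\text{for every }t>0.\tag{3}$$

The set $I=\{j:x_j<-t\}$ is a block symmetric about $0$, possibly empty. Let $k=|I|$. Then $c_t(x_j)=-t$ on $I$, and $c_t(x_j)=\min(x_j,t)$ off $I$. If $2k\ge n$, the sum in (3) is at most $-kt+(n-k)t\le0$.

If $2k<n$, delete the $k$ indices farthest from $0$, breaking a tie arbitrarily. What remains is a block $B\supset I$ of length $n-k$. Its midpoint $h$ is $0$ for even $k$ and $\pm\frac12$ for odd $k$. The deleted indices contribute at most $kt$ to (3), and $I$ contributes $-kt$. Hence, by (1),
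$$\sum_jc_t(x_j)\ \le\ \sum_{j\in B}x_j-\sum_{j\in I}x_j\ =\ \frac{n-k}{4}\,\bigl(12h^2-k(n-2k)\bigr).\tag{4}$$

For even $k$, the right side is nonpositive because $h=0$. For odd $k$, the symmetric set $I$ contains $0$, so $n$ is odd. Then $k(n-2k)$ is a positive odd integer, and it equals $1$ only if $k=1$ and $n=3$, which is the excluded case $S=1$. So $k(n-2k)\ge3=12h^2$, and (3) follows. ∎

## 3. From the inequality to Ising models

Let $\Lambda$ be a finite set. For a multi-index $A\in\mathbb Z_{\ge0}^\Lambda$, write $\sigma^A=\prod_i\sigma_i^{A_i}$. Let $-H(\sigma)=\sum_AJ(A)\sigma^A$ be a finite sum with all $J(A)\ge0$, and put
$$\langle f\rangle_\mu=Z_\mu^{-1}\int fe^{-H}d\mu^{\otimes\Lambda},\qquad Z_\mu=\int e^{-H}d\mu^{\otimes\Lambda}.$$
The next proposition is due to Wells, and the proof of (b) is Ginibre's duplication argument. We include proofs to keep the paper self-contained.

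**Proposition 3.**

(a) *$b_T\triangleleft\mu$ if and only if $\int(x^2-T^2)^r\,d\mu\ge0$ for all odd $r\geq 1$.*

(b) *If $\nu\triangleleft\mu$, then $\langle\sigma^C\rangle_\nu\le\langle\sigma^C\rangle_\mu$ for every multi-index $C$.*

*Proof.* (a) For $\nu=b_T$ and $d=|r-s|$,
$$W_{r,s}=\int(x^2-T^2)^{\min(r,s)}\,Q(x)\,d\mu(x),\qquad Q(x)=\tfrac12\bigl[(x+T)^d+(x-T)^d\bigr].$$
Taking $r=s$ gives necessity. If $d$ is odd, then $Q$ is odd and $W_{r,s}=0$. If $d$ is even, then $Q$ is a polynomial with nonnegative coefficients in $x^2=(x^2-T^2)+T^2$, and hence in $x^2-T^2$. Even powers of $x^2-T^2$ are nonnegative, so this gives sufficiency.

(b) We have
$$Z_\mu Z_\nu\bigl(\langle\sigma^C\rangle_\mu-\langle\sigma^C\rangle_\nu\bigr)=\iint(\sigma^C-\tau^C)\,e^{\sum_AJ(A)(\sigma^A+\tau^A)}\,d\mu^{\otimes\Lambda}(\sigma)\,d\nu^{\otimes\Lambda}(\tau).$$
Write $\sigma=u+v$ and $\tau=u-v$. Each $\sigma^A\pm\tau^A$ is a polynomial in the $u_i,v_i$ with nonnegative coefficients. Expand the exponential; the series converges uniformly on the support. Each monomial in $u,v$ integrates to a positive multiple of a product of numbers $W_{r,s}\ge0$. ∎

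**Proof of Corollary 2.** Let $S\ne1$ and $a=\frac{S+1}{3S}$. Then $(j/S)^2-a=x_j/(3S^2)$. So $\int x^2d\tilde\mu_S=a$, and by Theorem 1 all moments of $x^2-a$ are nonnegative. By the binomial theorem, the same holds for $x^2-T^2$ whenever $T^2\le a$. For $T^2>a$ the first moment is negative. Proposition 3(a) now gives the first assertion.

For $S=1$, the condition in Proposition 3(a) reads $2(1-T^2)^r\ge T^{2r}$ for all odd $r$. This holds exactly when $T^2\le\frac12$. In this case put $a=\frac12$.

In both cases $b_{\sqrt a}\triangleleft\tilde\mu_S$. For a pair interaction at inverse temperature $\beta$, Proposition 3(b) and rescaling of the spins give
$$\langle\sigma_0\sigma_i\rangle_{\tilde\mu_S,\,\beta}\ \ge\ a\,\langle\sigma_0\sigma_i\rangle_{b_1,\,a\beta}.$$
This holds in every finite volume, and hence in the infinite-volume limit. If the spin-$\frac12$ two-point function does not tend to zero at temperature $\theta$, then neither does the spin-$S$ one at temperature $a\theta$. Thus $T_c(S)\ge aT_c(\frac12)$. ∎

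**Remark ($D$-vector spins).** It is also shown in [MSW] that the law of one coordinate of a uniform point on $\mathbb S^{D-1}$, $D\ge2$, is canonical. This follows quickly from Pearson's classical moment recursion for beta distributions.

The density is $w(x)\propto(1-x^2)^{(D-3)/2}$ on $(-1,1)$. Put $y=Dx^2-1$ and $M_r=\int y^rw\,dx$. Then
$$\bigl(x(1-x^2)w\bigr)'=-yw,\qquad D^2x^2(1-x^2)=D-1+(D-2)y-y^2 .$$
Integration by parts, with vanishing boundary terms, gives $M_1=0$ and
$$(D+2r)M_{r+1}=2r\bigl[(D-2)M_r+(D-1)M_{r-1}\bigr]\qquad(r\ge1).$$
Since $M_0=1$, all $M_r$ are nonnegative, and Proposition 3(a) applies with $T^2=1/D$.

## 4. General convex sequences

Call a finite list of reals $z_1,\dots,z_n$ with sum zero *right-skewed* if $\sum_i\Phi(z_i)\ge0$ for every continuous odd $\Phi$ that is convex for nonnegative arguments. Here $\Phi$ need only be defined on a symmetric interval containing the $z_i$.

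By linear interpolation, such a $\Phi$ agrees at the points $\pm z_i$ with a finite sum
$$\lambda x+\sum_m\lambda_m\bigl(x-c_{t_m}(x)\bigr),\qquad \lambda\in\mathbb R,\quad\lambda_m\ge0,\quad t_m>0.$$
Each $x-c_t(x)$ is itself such a function. So the list is right-skewed if and only if $\sum_ic_t(z_i)\le0$ for all $t>0$. In particular, (3) proves Theorem 1 with any such $\Phi$ in place of $x^p$.

The cancellation step of Section 2 has the following general form, which is a version of the classical majorization criterion.

**Lemma 4.** *Let $z_1\le\dots\le z_n$ have sum zero. For $0\le k<n/2$, put $R_k=z_{k+1}+\dots+z_{n-k}$.*

(a) *If $R_k\le0$ whenever $0<k<n/2$ and $z_k<z_{k+1}$, then the list is right-skewed.*

(b) *If the list is right-skewed, then every $R_k\le0$.*

*Proof.* (a) Given $t>0$, let $k=\#\{i:z_i<-t\}$. As in Section 2, $\sum_ic_t(z_i)$ is at most $0$ if $2k\ge n$, and at most $R_k$ otherwise. In the latter case, either $k=0$ and $R_k=0$, or $z_k<z_{k+1}$ and the hypothesis applies.

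(b) Suppose $R_k>0$. Then $t=z_{n-k}$ is positive. After clipping at $t$, the last $k$ terms equal $t$, the first $k$ are at least $-t$, and the others have not decreased. So $\sum_ic_t(z_i)\ge R_k>0$. ∎

**Theorem 5.**

(a) *Every nondecreasing convex sequence with sum zero is right-skewed.*

(b) *Let $N\geq1$. An even convex sequence $(x_j)_{j=-N}^N$ with sum zero is right-skewed if and only if*
$$x_0+x_N\ge0\qquad\text{and}\qquad\begin{cases}x_{(N+1)/2}\le0,&N\text{ odd},\\ 2x_{N/2}+x_{N/2+1}\le0,&N\text{ even}.\end{cases}\tag{5}$$

*Proof.* (a) Call the sequence $z_1,\dots,z_n$. The sequence $z_i+z_{n+1-i}$ is convex and symmetric, so its central $n-2k$ terms are its smallest. Its total is zero, so their sum $2R_k$ is nonpositive. Apply Lemma 4(a).

(b) In nondecreasing order, the list is $x_0,x_1,x_1,\dots,x_N,x_N$, so $z_k<z_{k+1}$ is possible only for odd $k$. Let $q=\lfloor(N-1)/2\rfloor$. By Lemma 4, the list is right-skewed if and only if
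$$F(r):=R_{2r+1}=x_{N-r}+2\sum_{j=r+1}^{N-r-1}x_j\le0\qquad(0\le r\le q).$$
For $0<r<q$, convexity of $(x_j)$ gives
$$F(r-1)-2F(r)+F(r+1)=(x_{N-r+1}-x_{N-r-1})-2(x_{r+1}-x_r)\ge0 .$$
So $F$ is convex, and it is nonpositive exactly when $F(0)\le0$ and $F(q)\le0$. Since $F(0)=-(x_0+x_N)$, these are the two conditions in (5). ∎

Part (a) contains [MSW, Theorem A.1], with the sum there taken from $j=0$, as in its proof.

**Comparison with [MSW, Theorem A.2].** That theorem asserts right-skewness in the setting of (b) for $N\ge2$. It assumes
$$x_0+2x_1+2x_N\ge0,\tag{6}$$
and also $x_{(N+1)/2}\le0$ when $N$ is odd.

For $N\ge3$, condition (6) alone implies (5). Indeed, (6) says that $x_2+\dots+x_{N-1}\le0$. The sums $x_j+x_{N+1-j}$, $2\le j\le N-1$, are smallest in the middle. For odd $N$ this gives $x_{(N+1)/2}\le0$. For even $N$ it gives $x_{N/2}+x_{N/2+1}\le0$, and so also $x_{N/2}\le0$. This proves the second condition in (5). For the first, note that $x_2\le0$, so (6) and convexity give
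$$2(x_0+x_N)\ge x_0-2x_1\ge-x_2\ge0 .$$

For $N=2$, condition (6) always holds, and the statement in [MSW] needs the extra hypothesis $x_0+x_2\ge0$. For example, the even convex sequence $4,-1,-6,-1,4$ has sum zero, but its cubes sum to $-90$. This does not affect their application to spin $2$, where $x_0+x_2=0$.

**Answer to [MSW, Question 2].** The question asks whether the analogue of Theorem 1 holds for
$$x_j=|j|^\alpha-\frac1{2N+1}\sum_{i=-N}^N|i|^\alpha$$
for all $\alpha>1$ and all integers $N\ge2$.

It fails for every $N$ when $\alpha$ is close enough to $1$. At $\alpha=1$ we have $x_0+x_N=-N/(2N+1)<0$, and by continuity $x_0+x_N$ stays negative for slightly larger $\alpha$. The negative term $x_0$ is then strictly the largest in absolute value, so all sufficiently high odd power sums are negative.

On the other hand, the analogue holds for each fixed $\alpha>1$ once $N$ is large enough. After division by $N^\alpha$, both conditions in (5) follow for large $N$ from the strict inequalities $2^{-\alpha}<\frac1{\alpha+1}<\frac12$.
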